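\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Reduction of generalized complex structures along compact fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]{{\it Mathematics Subject Classification: 53D18, 53D17, 53D20}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. Vaisman's reduction theorem for generalized complex structures, like its later extensions, requires invariance along all the fibers of the quotient map. We keep only its algebraic hypotheses and prove that, if the fibers are compact, the structure reduces iff its $(1,1)$-tensor field is projectable along a single fiber. This always happens if the quotient is a surface, or if the Poisson structure reduces and has corank at most two at one point. The bound two is optimal. We also find the optimal range for non compact fibers and for paracomplex and subtangent structures, and we prove that the structure induced on a submanifold is integrable in the subtangent case.}
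\end{minipage}\end{center}
\vspace{5mm}

A generalized complex structure $\Phi$ on a manifold $M$ \cite{Hi,Gu} consists of a $(1,1)$-tensor field $A$, a Poisson bivector field $\pi$ and a $2$-form $\sigma$ \cite{Cr}. So do the generalized paracomplex and subtangent structures, and, following Vaisman \cite{V}, we refer to the three kinds together as c.p.s.\ structures.

Theorem 2.1 of \cite{V} extends Marsden-Ratiu reduction \cite{MR} to these structures. It transfers $\Phi$ to a quotient $s:N\to Q$ of a submanifold $N\subseteq M$ by means of a subbundle $E\subseteq T_NM$ with $E\cap TN=\ker s_*$. Its hypotheses are of two kinds. The algebraic ones are
\begin{equation}\label{alg}
\sharp_\pi(\ann E)\subseteq TN,\quad A(TN)\subseteq TN,\quad A(E)\subseteq E,\quad \sigma(E,TN)=0 .
\end{equation}
The differential ones are the Marsden-Ratiu condition that the functions with differential in $\ann E$ form a Poisson subalgebra, the projectability of $A|_{TN}$, and $d\sigma(E,TN,TN)=0$.

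The algebraic hypotheses have since been relaxed. Reduction by group actions is treated in \cite{BCG,SX}. Without a group, the main results are those of Zambon \cite[Proposition 6.1]{Z} and of Bursztyn, Cattaneo, Mehta and Zambon \cite[Theorem 7.3]{BCMZ}; see also \cite{FZ,DMS}. Recently, Aguero, Arsie, Frejlich and Mencattini \cite[Theorem 14]{AAFM} gave a necessary and sufficient condition for the reduction of a Dirac structure. All these theorems assume an invariance or involutivity condition at every point of $N$. Such a condition is known to be automatic when the fibers are the characteristic leaves of $N$ (\cite[Theorem 2.3]{V}, \cite[Section 7]{Z}). Here we ask how much of it is needed for other fibers.

In Section 1 we define the reduced structure $\Psi_x$ at each point $x\in N$. In Section 2 we show that $\Psi$ satisfies a Cauchy-Riemann equation along the fibers.

Section 3 contains the main result, Theorem \ref{main}. In the complex case, for compact fibers and connected $Q$, the three differential hypotheses may be replaced by the projectability of $A$ {\it along one fiber}, which is also necessary. In several cases no differential hypothesis is needed (Corollary \ref{auto}). If $\Phi$ does not reduce to $Q$ then, under the constant rank condition of \cite{Z}, it still reduces through a dense open subset of $N$ to a manifold immersed in the twistor bundle of $Q$ (Theorem \ref{twistor}).

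In Section 4 we determine exactly for which coranks the reduction of $\pi$ forces that of $\Phi$, and we show that the hypotheses of Theorem \ref{main} are needed. In Section 5 we settle the integrability question for subtangent submanifolds, which was left open in \cite{V}, and we correct the differentiability conditions given there.

The classical case $N=M$, $\pi=\sigma=0$ is that of smooth foliations with complex leaves, and it guided our approach. There, the variation of the transverse complex structure along the leaves is the twist tensor \cite{BK,KP}. Winkelmann \cite{W} proved that a foliation of a compact complex surface by compact complex curves is holomorphic, and pointed out that twistor spaces are counterexamples in higher dimension. Kalka and Patrizio \cite{KP} proved holomorphy for parabolic leaves of codimension one.

\section{Pointwise reduction in classical terms}

We work in the $C^\infty$-category. The bundle $T^{big}M=TM\oplus T^*M$ has the projection $\rho$ onto $TM$, the metric $g((X,\alpha),(X',\beta))=\frac12(\alpha(X')+\beta(X))$ and, for a closed $3$-form $H$, the bracket
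\begin{equation}\label{bracket}
[(X,\alpha),(X',\beta)]=([X,X'],\,L_X\beta-i(X')d\alpha+i(X')i(X)H).
\end{equation}
In \cite{V}, and in all our examples, $H=0$. A {\it generalized c.p.s.\ structure} is a $g$-skew-symmetric endomorphism
$$\Phi=\begin{pmatrix}A&\sharp_\pi\\ \flat_\sigma&-{}^tA\end{pmatrix}$$
such that $\Phi^2=\epsilon\,Id$ and
\begin{equation}\label{torsion}
\mathcal N_\Phi(u,v)=[\Phi u,\Phi v]+\epsilon[u,v]-\Phi([\Phi u,v]+[u,\Phi v])=0 .
\end{equation}
The complex, paracomplex and subtangent cases are $\epsilon=-1,1,0$, respectively. For any skew-symmetric $\Phi$ with $\Phi^2=\epsilon\,Id$, the identities
$$[u,v]+[v,u]=(0,2\,dg(u,v)),\quad \rho(u)g(v,w)=g([u,v],w)+g(v,[u,w])$$
show that the skew-symmetric Courant bracket gives the same $\mathcal N_\Phi$, and that $g(\mathcal N_\Phi(u,v),w)$ is a totally skew-symmetric tensor.

Throughout the paper, $\Phi$ is a generalized c.p.s.\ structure, $\iota:N\hookrightarrow M$ is a submanifold, and $s:N\to Q$ is a submersion with connected fibers $N_q$ onto a connected manifold of dimension $n$. We assume $\iota^*H=s^*H_Q$, where $H_Q$ defines the bracket of $Q$. Every reduction of an exact Courant algebroid considered in \cite{Z} takes this form in an adapted splitting \cite[Section 5]{Z}. We put
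$$F=\ker s_*,\quad \nu N=\sharp_\pi(\ann TN),\quad K=F\oplus\ann TN .$$
Then $K^\perp=TN\oplus\ann F$, and we have the maps
$$p:K_x^\perp\to T^{big}_{s(x)}Q,\qquad p(X,\alpha)=(s_*X,\lambda),\quad s^*\lambda=\iota^*\alpha ,$$
which are onto, preserve $g$, and have kernel $K_x$. Finally, let
$$W=K^\perp\cap\Phi^{-1}(K^\perp)=(K+\Phi K)^\perp .$$
This field of subspaces is $\Phi$-invariant. Its dimension may vary.

\begin{defin}\label{reduces}
The structure $\Phi$ {\it reduces to $Q$} if $p(W_x)=T^{big}_{s(x)}Q$ for all $x\in N$ and $Q$ has a generalized c.p.s.\ structure $\Phi_Q$ such that $p\circ\Phi=\Phi_Q\circ p$ on $W$.
\end{defin}

The linear algebra involved is well known \cite{BCG,SX,BS}. The first requirement means $W+K=K^\perp$. Taking orthogonal spaces, this is equivalent with
\begin{equation}\label{linear}
\Phi K\cap K^\perp\subseteq K .
\end{equation}
If (\ref{linear}) holds then $\Phi(W\cap K)\subseteq K$. Hence the formula $\Psi_x(pu)=p\Phi u$, $u\in W_x$, defines an endomorphism
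$$\Psi_x=\begin{pmatrix}a_x&P_x\\ S_x&-{}^ta_x\end{pmatrix}$$
of $T^{big}_{s(x)}Q$, the {\it pointwise reduction} of $\Phi$. It is skew-symmetric and $\Psi_x^2=\epsilon\,Id$. In particular,
\begin{equation}\label{square}
a^2+PS=\epsilon\,Id,\qquad aP=P\,{}^ta,\qquad {}^ta^2+SP=\epsilon\,Id .
\end{equation}
If $W$ contains a vector subbundle which $p$ maps onto $s^*T^{big}Q$, then $\Psi$ is differentiable on $N$.

\begin{defin}
The pair $(N,s)$ is {\it admissible} if (\ref{linear}) holds, $\Psi$ is differentiable, and $\Phi(F\oplus0)\subseteq K$, that is,
\begin{equation}\label{vertical}
A(F)\subseteq F,\qquad \sigma(F,TN)=0 .
\end{equation}
\end{defin}

The first two conditions are necessary for any reduction, so that (\ref{vertical}) is the only real restriction.

\begin{prop}\label{adm}
Assume {\rm(\ref{vertical})}. Then {\rm(\ref{linear})} is equivalent with
\begin{equation}\label{classical}
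TN\cap\nu N\subseteq F,\qquad A(TN)\subseteq TN+\nu N,
\end{equation}
and it implies
\begin{equation}\label{Kzero}
K\cap\Phi^{-1}(K)=F\oplus\ann(TN+\nu N).
\end{equation}
The pair $(N,s)$ is admissible in each of the following cases:

a) {\rm(\ref{classical})} holds and $\dim(TN+\nu N)$ is constant;

b) $A(TN)\subseteq TN$, and there is a subbundle $E\subseteq T_NM$ such that $E\cap TN=F$ and $\sharp_\pi(\ann E)\subseteq TN$.
\end{prop}
\begin{proof}
By (\ref{vertical}), it suffices to test (\ref{linear}) on the elements $\Phi(0,\xi)=(\sharp_\pi\xi,-\xi\circ A)$ with $\xi\in\ann TN$. Since $\xi\circ A$ vanishes on $F$, such an element is in $K^\perp$ iff $\sharp_\pi\xi\in TN$, that is, iff $\xi\in\ann(TN+\nu N)$. It is in $K$ for all these $\xi$ iff (\ref{classical}) holds. This also gives (\ref{Kzero}).

In case a), the dimension $\dim(K+\Phi K)=2\dim K-\dim(K\cap\Phi^{-1}(K))$ is constant, hence $W$ is a vector bundle. In case b), $\Phi$ sends the bundle $TN\oplus\ann E$ into $K^\perp$, so this bundle lies in $W$. It is mapped onto $s^*T^{big}Q$ because $E\cap TN=F$.
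\end{proof}

Case a) includes the condition $\Phi K=K$ of \cite[Theorem 5.2]{BCG}. Case b) includes the hypotheses (\ref{alg}), and in this case
$$a_x(s_*X)=s_*(AX),\qquad P_x\lambda=s_*(\sharp_\pi\tilde\lambda),\qquad s^*(S_xs_*X)=\iota^*(\flat_\sigma X),$$
where $X\in T_xN$ and $\tilde\lambda\in\ann E_x$ extends $s^*\lambda$. These are the formulas used in \cite{V}.

For any admissible pair, we say that $A$, $\pi$ or $\sigma$ is {\it projectable along $N_q$} if $a_x$, $P_x$ or $S_x$, respectively, does not depend on $x\in N_q$. We say {\it projectable} if this holds for all $q$. The differential hypotheses of \cite[Theorem 2.1]{V} make all three tensor fields projectable.

\section{Reduction and the Cauchy-Riemann equation}

A section of $s^*T^{big}Q$, or of its endomorphism bundle, restricts on each fiber to a function with values in a fixed vector space. We denote its derivative in the direction $Z\in F$ by $\nabla_Z$.

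A local section $u$ of $T^{big}M$ is {\it related} to a section $\underline u$ of $T^{big}Q$ if $u|_N$ lies in $K^\perp$ and $pu=\underline u\circ s$. All the operations in (\ref{bracket}) are natural with respect to $\iota$ and $s$, hence brackets of related sections are related. It follows that, if $k|_N$ lies in $K$ and $u|_N$ lies in $K^\perp$, then $[k,u]|_N$ lies in $K^\perp$ and
\begin{equation}\label{bott}
p[k,u]=\nabla_{\rho k}(pu).
\end{equation}
Indeed, $k$ is related to $0$, and locally $u=u_0+\sum f_ju_j$, where $u_0$ is related to $0$ and the $u_j$ are related to a frame of $T^{big}Q$. The rule $[k,fu]=f[k,u]+(\rho(k)f)u$ then gives (\ref{bott}).

Let $N_0$ be the set of points near which $\dim W$ is constant. It is open and dense in $N$, since $\dim W$ is upper semicontinuous. If (\ref{linear}) holds then, near a point of $N_0$, every section $\underline u$ has a {\it lift}, by which we mean a related section $u$ such that $u|_N$ lies in $W$.

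\begin{theorem}\label{criterion}
A generalized c.p.s.\ structure $\Phi$ reduces to $Q$ iff {\rm(\ref{linear})} holds, $\Psi$ is differentiable and $\nabla\Psi=0$.
\end{theorem}
\begin{proof}
The conditions are clearly necessary. If they hold, $\Psi$ is the pullback of a differentiable, skew-symmetric $\Phi_Q$ with $\Phi_Q^2=\epsilon\,Id$. Let $u,v$ be lifts of $\underline u,\underline v$ near $x\in N_0$. Then $\Phi u,\Phi v$ are related to $\Phi_Q\underline u,\Phi_Q\underline v$. Therefore
$$w=[\Phi u,v]+[u,\Phi v],\qquad w'=[\Phi u,\Phi v]+\epsilon[u,v]$$
are related to the corresponding expressions $\underline w,\underline w'$ on $Q$. By (\ref{torsion}), $w'=\Phi w$. Thus $w_x\in W_x$, and $\underline w'=\Phi_Q\underline w$ at $s(x)$. So $\mathcal N_{\Phi_Q}$ vanishes on the dense set $s(N_0)$, hence everywhere.
\end{proof}

Theorem \ref{criterion} contains \cite[Theorem 2.1]{V}. For $\epsilon=\pm1$ it is essentially known: see \cite{Z} for constant rank, and apply \cite[Theorem 14]{AAFM} to the eigenbundles in general. The direct proof also covers $\epsilon=0$.

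Our concern is the condition $\nabla\Psi=0$. The integrability of $\Phi$ already restricts $\nabla\Psi$.

\begin{prop}\label{CRprop}
For an admissible pair,
\begin{equation}\label{CR}
\nabla_{AZ}\Psi=\Psi\circ\nabla_Z\Psi\qquad(Z\in F).
\end{equation}
Moreover, on any open set where $\dim(TN+\nu N)$ is constant, $\nabla_Z\Psi=0$ for all $Z\in TN\cap\nu N$.
\end{prop}
\begin{proof}
Let $k$ be a local section of $T^{big}M$ such that $k|_N$ and $\Phi k|_N$ lie in $K$. Let $u$ be a lift of $\underline u$ near a point of $N_0$. Put
$$w=[\Phi k,u]+[k,\Phi u],\qquad w'=[\Phi k,\Phi u]+\epsilon[k,u].$$
By (\ref{bott}), both lie in $K^\perp$ along $N$, and
$$pw=(\nabla_{\rho k}\Psi)\underline u,\qquad pw'=(\nabla_{\rho\Phi k}\Psi)\underline u .$$
Since $w'=\Phi w$, we have $w\in W$ and $pw'=\Psi(pw)$. Hence $\nabla_{\rho\Phi k}\Psi=\Psi\circ\nabla_{\rho k}\Psi$ on $N_0$ and, by continuity, wherever $k$ is defined. The choice $k|_N=(Z,0)$ gives (\ref{CR}).

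For the last assertion, take $k|_N=(0,\xi)$, where $\xi$ is a section of the bundle $\ann(TN+\nu N)$. This is allowed by (\ref{Kzero}), and the vectors $\sharp_\pi\xi$ fill $TN\cap\nu N$.
\end{proof}

\begin{theorem}\label{nondeg}
Let $(N,s)$ be admissible. Then the c.p.s.\ structure $\Phi$ reduces to $Q$ in each of the following cases:

a) $\pi$ is projectable and $P$ is invertible on a dense subset of $N$;

b) $\sigma$ is projectable and $S$ is invertible on a dense subset of $N$;

c) $A$ is projectable and $a^2-\epsilon\,Id$ is invertible on a dense subset of $N$.
\end{theorem}
\begin{proof}
Three of the blocks of (\ref{CR}) are
$$\nabla_{AZ}a=a\nabla_Za+P\nabla_ZS,\qquad \nabla_{AZ}P=a\nabla_ZP-P\,{}^t(\nabla_Za),$$
$$\nabla_{AZ}S=S\nabla_Za-{}^ta\nabla_ZS .$$
We argue on the dense set. In case a), the second equation gives $\nabla a=0$, and then the first gives $\nabla S=0$. In case b), the third gives $\nabla a=0$, and then $a^2+PS=\epsilon\,Id$ gives $\nabla P=0$. In case c), $P$ and $S$ are invertible by (\ref{square}), the first equation gives $\nabla S=0$, and we are in case b). Thus $\nabla\Psi=0$ everywhere, and Theorem \ref{criterion} applies.
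\end{proof}

\begin{rem}
In \cite[Theorem 2.2]{V} one has $A(TN)\subseteq F$, that is, $a=0$. By c), hypothesis 4) of that theorem may be omitted if $\epsilon=\pm1$.
\end{rem}

\section{Reduction along compact fibers}

In this section $\epsilon=-1$, the pair $(N,s)$ is admissible and $s$ is proper. The restriction of $A$ to a fiber need not be an almost complex structure. Nevertheless, the function theory that we need holds for an arbitrary $(1,1)$-tensor field $A$ on a manifold $Y$. A mapping $f$ from $Y$ to a complex manifold will be called {\it $A$-holomorphic} if $df\circ A=i\,df$.

We use two classical facts about a second order elliptic operator $\Delta$ with real, smooth coefficients and no term of order zero, on a connected open set. By Hopf's maximum principle \cite[Theorem 3.5]{GT}, a real solution of $\Delta u=0$ that attains its maximum is constant. By Aronszajn's theorem \cite{Ar}, a vector valued function which locally satisfies $|\Delta u|\le C(|u|+|du|)$, and which vanishes on a nonempty open subset, vanishes identically.

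\begin{lemma}\label{elliptic}
Let $Y$ be connected and $A\in\Gamma(\End TY)$.

a) If $Y$ is compact, every $A$-holomorphic function is constant.

b) If an $A$-holomorphic mapping is a submersion at one point, its critical set is nowhere dense.
\end{lemma}
\begin{proof}
Take a local frame $X_j$ and put $\zeta_j=X_j+iAX_j$. An $A$-holomorphic function $h$ satisfies $\zeta_jh=0$. Hence
$$0=\sum_j\bar\zeta_j\zeta_jh=\sum_j\big(X_j^2+(AX_j)^2+A[X_j,AX_j]\big)h=:\Delta h .$$
The operator $\Delta$ is real and elliptic. The maximum principle for the real and imaginary parts of $h$ gives a).

For b), let $f_1,\dots,f_d$ be the components of the mapping in a holomorphic chart and let $\Omega=df_1\wedge\dots\wedge df_d$. The image of $df$ is a complex subspace, so the critical points are the zeros of $\Omega$. From $d\Omega=0$ and $i(\zeta_j)\Omega=0$ we get $\sum_jL_{\bar\zeta_j}L_{\zeta_j}\Omega=0$. On the coefficients of $\Omega$, this operator is $\Delta$ plus terms of order at most one. By Aronszajn's theorem, the interior of the critical set is closed in $Y$. It is not all of $Y$, hence it is empty.
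\end{proof}

For $x\in N_q$, let $L_x$ be the $(-i)$-eigenspace of $\Psi_x$ in $\mathbb V_q=T_q^{big}Q\otimes\mathbb C$. It has dimension $n$. We define the {\it Gauss map} of the fiber by
$$\gamma:N_q\to\mathbb P(\wedge^n\mathbb V_q),\qquad \gamma(x)=\wedge^nL_x .$$

\begin{lemma}\label{gauss}
The Gauss map is $A$-holomorphic, and $d\gamma(Z)=0$ iff $\nabla_Z\Psi=0$.
\end{lemma}
\begin{proof}
Locally, $L_x$ is the graph of a linear map $h_x:\Lambda'\to\Lambda$, where $\mathbb V_q=\Lambda'\oplus\Lambda$ is a fixed decomposition. The entries of $h$ are holomorphic coordinates of the Grassmannian. Differentiating $(\Psi+i)(v+hv)=0$, $v\in\Lambda'$, we get
$$(\nabla_Z\Psi)(v+hv)=-(\Psi+i)(Zh)v .$$
The operator $\Psi+i$ is injective on $\Lambda$, and $\Psi(\Psi+i)=i(\Psi+i)$. Hence (\ref{CR}) gives $(AZ)h=i\,Zh$. Also, $Zh=0$ iff $\nabla_Z\Psi$ vanishes on $L$. As $\nabla_Z\Psi$ is real, this means $\nabla_Z\Psi=0$. It remains to compose with the Pl\"ucker embedding.
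\end{proof}

The next proposition carries information from one fiber to all the others.

\begin{prop}\label{rank}
There is an integer $r\ge0$ such that the map $Z\mapsto\nabla_Z\Psi$ has rank at most $2r$ at every point of $N$, and rank exactly $2r$ on a dense open subset of every fiber.
\end{prop}
\begin{proof}
For $q\in Q$, let $d=r(q)$ be the least integer for which there are linear forms $\ell_0,\dots,\ell_d$ on $\wedge^n\mathbb V_q$ without a common zero on $\gamma(N_q)$. The mapping
\begin{equation}\label{f}
f=[\ell_0:\dots:\ell_d]\circ\gamma:N_q\to\mathbb P^d
\end{equation}
is $A$-holomorphic. It is onto. Otherwise, the $d$ linear combinations of the $\ell_j$ which define an omitted point would contradict the minimality of $d$. By Sard's theorem, $f$ is then a submersion somewhere, and by Lemma \ref{elliptic} b) it is a submersion on a dense open set. The critical values form a compact null set. Hence the preimage $Y_q$ of the set of regular values is open and dense in $N_q$.

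If $c$ is a regular value, $f^{-1}(c)$ is a compact submanifold with the $A$-invariant tangent bundle $\ker df$. The Gauss map sends it into an affine chart $\ell_j\neq0$. By Lemma \ref{elliptic} a), $\gamma$ is locally constant on $f^{-1}(c)$. Thus $\ker d\gamma=\ker df$ on $Y_q$. By Lemma \ref{gauss}, $\nabla\Psi$ has rank $2r(q)$ on $Y_q$, and therefore rank at most $2r(q)$ on $N_q$.

In particular, $2r(q)$ is the maximal rank of $\nabla\Psi$ on $N_q$. Since $s$ is open, $r(q)$ is lower semicontinuous. On the other hand, extend the $\ell_j$ to a neighborhood of $q$. Since $s$ is proper, they have no common zero on the Gauss images of the nearby fibers. So $r(q)$ is also upper semicontinuous, and it is constant because $Q$ is connected.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi$ be a generalized complex structure and let $(N,s)$ be an admissible pair, for instance one that satisfies {\rm(\ref{alg})}. Assume that $s$ is proper. Then the following are equivalent:

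i) $\Phi$ reduces to $Q$;

ii) $A$ is projectable along one fiber;

iii) $\Psi$ is constant on a nonempty open subset of one fiber;

iv) for one $q\in Q$, the spaces $L_x$, $x\in N_q$, have a common complement $\Lambda$ in $\mathbb V_q$.
\end{theorem}
\begin{proof}
Obviously, i) implies ii) and iii). If iii) holds, Proposition \ref{rank} gives $r=0$, and i) follows from Theorem \ref{criterion}. If iv) holds, the Gauss map of $N_q$ takes values in the affine chart of the Grassmannian defined by $\Lambda$. It is constant by Lemma \ref{elliptic} a), which gives iii).

It remains to deduce iv) from ii). Let $a$ be the common value of $a_x$ on $N_q$. We have
$$T_qQ\otimes\mathbb C=U\oplus U',\qquad U=\ker(a-i)^n,\quad U'=\im(a-i)^n,$$
and $\ann U=\im({}^ta-i)^n$. Put $\Lambda=U\oplus\ann U$, which has dimension $n$. An element $(X,\xi)$ of $\Lambda\cap L_x$ satisfies
$$(a+i)X=-P_x\xi,\qquad S_xX=({}^ta-i)\xi .$$
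The relation $aP_x=P_x{}^ta$ shows that $P_x\xi\in U'$, whereas $(a+i)X\in U$. Hence both vanish, and $X=0$ because $a+i$ is invertible on $U$. Then $\xi$ lies in $\ker({}^ta-i)\cap\im({}^ta-i)^n=0$. Thus $\Lambda$ is a complement of every $L_x$.
\end{proof}

Accordingly, in the complex case of \cite[Theorem 2.1]{V} with proper $s$, the Marsden-Ratiu condition and the condition on $d\sigma$ may be deleted, and the projectability of $A$ is needed on one fiber only. Often it is not needed at all.

\begin{corol}\label{auto}
Under the hypotheses of Theorem {\rm\ref{main}}, $\Phi$ reduces to $Q$ in each of the following cases:

a) $P_x$ is invertible at all the points of one fiber;

b) $P_x$ has corank two at all the points of one fiber $N_q$, and the spaces $\im P_x$ do not cover $T_qQ$;

c) $\dim Q=2$;

d) $F=TN\cap\nu N$ on a nonempty open subset of $N$;

e) $A$ is a K\"ahler complex structure on one fiber $N_q$, and $c_1(L)=0$ in $H^2(N_q,\mathbb R)$.

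In particular, $\Phi$ reduces if $\pi$ is projectable and its projection has corank at most two at one point.
\end{corol}
\begin{proof}
The covectors in $L_x$ are the solutions of $P_x\xi=0$, ${}^ta_x\xi=i\xi$. In case a), condition iv) holds with $\Lambda=T_q^*Q\otimes\mathbb C$.

In case b), by (\ref{square}), ${}^ta_x$ is a complex structure on the plane $\ker P_x=\ann(\im P_x)$. So the covectors in $L_x$ are the multiples of one $\xi_x$, whose real and imaginary parts span this plane. Choose a real vector $X_0$ outside all the spaces $\im P_x$. Then $\xi_x(X_0)\ne0$. Let $\Lambda=\mathbb CX_0\oplus\ann X_0$. If $(\mu X_0,\xi)\in\Lambda\cap L_x$, the isotropy of $L_x$ gives $\mu\,\xi_x(X_0)=0$, so $\mu=0$. Then $\xi$ is a multiple of $\xi_x$ that vanishes on $X_0$, so $\xi=0$. Again iv) holds. Since $n$ is even, so is the corank, and the last assertion follows from a) and b).

In case c), $aP+P\,{}^ta=(\operatorname{tr}a)P$. By (\ref{square}), $a_x$ is a real scalar if $P_x\neq0$, and $a_x^2=-Id$ if $P_x=0$. Thus the set where $P\ne0$ is open and closed in each fiber, and a) or b) applies.

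In case d), shrink the open set so that $\dim(TN+\nu N)$ is constant on it. Proposition \ref{CRprop} then gives iii).

In case e), the pullback of the Fubini-Study form by $\gamma$ is semipositive and exact. Its integral against the complementary power of the K\"ahler form is zero. Hence it vanishes, and $\gamma$ is constant.
\end{proof}

We now describe what happens if $r>0$. The {\it twistor bundle} of $Q$ is the bundle of all skew-symmetric complex structures of the spaces $T_q^{big}Q$ \cite{DM}.

\begin{theorem}\label{twistor}
Let $\Phi$ be a generalized complex structure. Assume that $s$ is proper, that {\rm(\ref{vertical})} and {\rm(\ref{classical})} hold, and that $\dim(TN+\nu N)$ is constant. Then there is an open set $N_1\subseteq N$, dense in every fiber, on which $s$ factors into surjective submersions
$$N_1\stackrel{s_1}{\longrightarrow}Q_1\stackrel{t}{\longrightarrow}Q,\qquad \dim Q_1=n+2r,$$
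with the following properties: $s_1$ is proper with connected fibers, $\Psi$ induces an immersion $j$ of $Q_1$ in the twistor bundle of $Q$, and $\Phi$ reduces to every component of $Q_1$.
\end{theorem}
\begin{proof}
On the open set where $\nabla\Psi$ has rank $2r$, the mapping $x\mapsto\Psi_x$ into the twistor bundle has the constant rank $n+2r$. The kernel of its differential is $F_1=\{Z\in F\,/\,\nabla_Z\Psi=0\}$. This foliation has no holonomy, because the mapping is constant on the leaves and injective on small transversals.

Let $N_1$ be the union of the compact leaves. It contains the regular level sets of the mappings (\ref{f}), so it is dense in every fiber of $s$. By Reeb's stability theorem, a compact leaf without holonomy has arbitrarily small saturated product neighborhoods. Hence $N_1$ is open, its leaf space $Q_1$ is a Hausdorff manifold, and the projection $s_1$ is a proper submersion. This also defines $t$ and $j$. We give $Q_1$ the $3$-form $t^*H_Q$.

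By Proposition \ref{CRprop}, $A(F_1)\subseteq F_1$ and $TN\cap\nu N\subseteq F_1$. By Proposition \ref{adm} a), the pair $(N_1,s_1)$ is admissible. Let $\Psi^1$ be its pointwise reduction. Fix $y\in Q_1$, put $G=\ker t_{*y}$, and consider the flag $G\subseteq G^\perp\subseteq T_y^{big}Q_1$. For $x\in s_1^{-1}(y)$ and $Z\in F_x$, (\ref{vertical}) gives
$$\Psi^1_x(s_{1*}Z,0)=(s_{1*}AZ,0).$$
Thus $\Psi^1_x$ preserves $G$, and by skew-symmetry it preserves $G^\perp$.

We claim that its three diagonal blocks do not depend on $x$. On $G$, we have $j_*(s_{1*}Z)=\nabla_Z\Psi$, so (\ref{CR}) says that the injection $j_*$ transforms $\Psi^1_x|_G$ into left multiplication by $j(y)$. On $T_y^{big}Q_1/G^\perp\cong G^*$, the block is minus the transpose of the first one. On $G^\perp/G=T^{big}_{t(y)}Q$, the block is $\Psi_x=j(y)$, since $W$ is contained in the corresponding space of $s_1$.

It follows that $\Psi^1_x+\Psi^1_{x_0}$ is invertible for all $x,x_0\in s_1^{-1}(y)$. Therefore the $i$-eigenspace of $\Psi^1_{x_0}$ is a complement of the $(-i)$-eigenspace of every $\Psi^1_x$. This is condition iv) of Theorem \ref{main}.
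\end{proof}

\section{Examples and optimality}

Our main source of examples is a flat version of the twistor construction (compare \cite{DM,GS}).

\begin{prop}\label{model}
Let $J\in\Gamma(\End TY)$ have $J^2=\epsilon\,Id$ and zero Nijenhuis tensor, where $Y$ is connected. Let $V$ be a real vector space and let $\psi:Y\to\End(V\oplus V^*)$ be skew-symmetric, with
\begin{equation}\label{psi}
\psi^2=\epsilon\,Id,\qquad d\psi(JZ)=\psi\circ d\psi(Z).
\end{equation}
Then $\Phi=\diag(J,-{}^tJ)\oplus\psi$ is a generalized c.p.s.\ structure on $M=Y\times V$. For $N=M$, $Q=V$ and $E=F$, the conditions {\rm(\ref{alg})} hold and $\Psi=\psi$.
\end{prop}
\begin{proof}
Only integrability needs a proof. Let $k,k'$ be sections of $T^{big}Y$. Then $\mathcal N_\Phi(k,k')=0$ by the hypothesis on $J$. For functions $u,v,w:Y\to V\oplus V^*$, formula (\ref{bracket}) gives $[k,u]=du(\rho k)$ and $[u,v]\in T^*Y$. The first relation and (\ref{psi}) imply $\mathcal N_\Phi(k,u)=0$. The second implies $g(\mathcal N_\Phi(u,v),w)=0$. Total skew-symmetry now gives $\mathcal N_\Phi=0$.
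\end{proof}

If the bivector block of $\psi$ is constant, these examples also satisfy the Marsden-Ratiu condition.

\begin{theorem}\label{sharp}
Fix $\epsilon$ and integers $n\ge2$ and $0\le c\le n$, with $n-c$ even, and with $n$ even if $\epsilon=-1$. Consider the admissible pairs with $\dim Q=n$ for which $\pi$ is projectable and its projection has constant corank $c$.

a) $\Phi$ reduces for all these pairs iff $c=0$.

b) $\Phi$ reduces for all those with proper $s$ iff $c=0$ or $(\epsilon,c)=(-1,2)$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{nondeg} and Corollary \ref{auto}. For necessity, we give non constant solutions of (\ref{psi}) with a constant bivector block.

Let $\epsilon=-1$. Take for $Y$ either the surface of the positively oriented complex structures of $V=\mathbb R^2$, or the sphere of the left multiplications by unit imaginary quaternions on $V=\mathbb H$. A tangent vector $Z$ at $y\in Y$ anticommutes with $y$. Hence $JZ=yZ$ is a complex structure on the surface $Y$, and $\psi(y)=\diag(y,-{}^ty)$ satisfies (\ref{psi}). After adding constant complex and symplectic summands, the first example gives all $c\ge2$. The second gives all $c\ge4$, with compact fibers.

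Let $\epsilon=0$ or $1$, and $c\ge1$. Choose a bivector $\pi_0$ of corank $c$ on $V=\mathbb R^n$, a covector $0\ne\xi\in\ker\sharp_{\pi_0}$, and put
$$\psi_0=\begin{pmatrix}-\epsilon\,Id&\sharp_{\pi_0}\\0&\epsilon\,Id\end{pmatrix},\qquad e=(0,\xi).$$
Then $\psi_0^2=\epsilon\,Id$ and $\psi_0e=\epsilon e$. Choose $e'$ with $\psi_0e'=\epsilon e'$ such that $e,e'$ span an isotropic plane. For $\epsilon=1$ this is possible because the eigenspace is isotropic and has dimension $n$. For $\epsilon=0$ take $e'=(X,0)$ with $0\ne X\in\ker\xi$. The skew-symmetric operator $\eta(u)=g(e,u)e'-g(e',u)e$ satisfies
$$\eta^2=0,\qquad \psi_0\eta=\epsilon\eta=-\eta\psi_0,\qquad \eta(V^*)\subseteq V^*.$$
So $\psi=\psi_0+(\sin\theta)\eta$ solves (\ref{psi}) on the circle, with $J=\epsilon\,Id$, and its bivector block is $\pi_0$.
\end{proof}

\begin{example}
In the quaternionic example, conjugate $\psi$ by the isometry which exchanges $1\in\mathbb H$ with its dual basis covector and fixes the other basis vectors and covectors. The bivector block becomes $1\wedge y(1)$. It has corank two everywhere, its images cover $\mathbb H$, and $\Phi$ does not reduce. Thus the second condition in Corollary \ref{auto} b) is needed.
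\end{example}

\begin{example}
Theorem \ref{main} fails if $s$ is not proper, or if $\epsilon\ne-1$. We use the following case of the integrability conditions \cite{Cr}, \cite[Theorem 1.1]{V}. If $\pi=0$, $A$ is constant with $A^2=\epsilon\,Id$, and $\sigma_A=\sigma(A\cdot,\cdot)$ is a $2$-form, then $\Phi$ is integrable iff
$$d\sigma_A(X_1,X_2,X_3)=\sum_{Cycl}d\sigma(AX_1,X_2,X_3).$$
Let $\varphi\not\equiv0$ be a real function with compact support on $Q$.

On $M=N=\mathbb C\times\mathbb C^2$, over $Q=\mathbb C^2$, take the usual complex structure $A$ and $\sigma=\mathrm{Re}\,\tau$, where $\tau=\varphi(z)\bar w\,dz_1\wedge dz_2$. The condition holds because $d\tau$ has type $(2,1)$.

For $\epsilon=0,1$, on $M=N=S^1\times\mathbb R^2$, over $Q=\mathbb R^2$, take $A=\diag(\epsilon,-\epsilon,-\epsilon)$ and $\sigma=\varphi(q)\sin\theta\,dq_1\wedge dq_2$. Both sides of the condition are $-\epsilon\,d\sigma$.

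In both cases ii) and iii) of Theorem \ref{main} hold, and $\Phi$ does not reduce.
\end{example}

\begin{example}
Theorem \ref{main} also fails without (\ref{vertical}). On $M=N=S^2\times\mathbb R^2$, over $Q=\mathbb R^2$, take the symplectic coupling form $\varpi_{S^2}+d(h\alpha)+dq_1\wedge dq_2$. Here $h$ is the height function of the unit sphere and $\alpha$ is a $1$-form with compact support on $Q$, such that $d\alpha=b\,dq_1\wedge dq_2$ with $b\not\equiv0$ and $|b|<1$. The corresponding $\Phi$ has $A=0$, and $\Phi K\cap K^\perp=0$ because the fibers are symplectic. The structure $\Psi$ is the one defined by $(1+hb)\,dq_1\wedge dq_2$. Again ii) and iii) hold and i) does not.
\end{example}

\section{Submanifolds}

Finally, take $Q=N$ and $s=Id$. Then (\ref{vertical}) and $\nabla\Psi=0$ are void. If (\ref{classical}) holds, each $X\in TN$ has a decomposition $AX=A'X+\sharp_\pi\alpha_X$ with $A'X\in TN$ and $\alpha_X\in\ann TN$. Since $(X,-\alpha_X)\in W$, the blocks of $\Psi$ are $A'$, the induced bivector $\pi'$, and
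$$\sigma'(X,X')=\sigma(X,X')-\pi(\alpha_X,\alpha_{X'}).$$
Thus $\Psi$ is the induced structure of \cite[Section 3]{V}. Proposition \ref{adm} and Theorem \ref{criterion} give the following result.

\begin{theorem}\label{sub}
A submanifold $N$ of a generalized c.p.s.\ manifold inherits a generalized c.p.s.\ structure iff $TN\cap\nu N=0$, $A(TN)\subseteq TN+\nu N$, and $A',\pi',\sigma'$ are differentiable.
\end{theorem}

In the subtangent case, integrability was obtained in \cite{V} only for non degenerate $\pi$ or $A$-invariant $N$.

The differentiability of $\sigma'$ is not listed in \cite[Theorem 3.1]{V}, nor in the main theorem of \cite{BS} (we refer to the arXiv versions). It does not follow from the other conditions.

\begin{example}
On $M=\mathbb C^4$ take the usual complex structure $A$, $\sigma=0$ and $\pi=\mathrm{Re}(z_1^2\,\partial_{w_1}\wedge\partial_{w_2})$. This is the generalized complex structure of a holomorphic Poisson manifold. Let $N$ be the graph
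$$w_1=\bar z_1^2/2,\qquad w_2=z_1\bar z_2 .$$
Where $z_1\ne0$, $\nu N$ is the space of the $w$-directions, which is a complement of $TN$. Where $z_1=0$, $\nu N=0$ and $TN$ is a complex subspace. Hence (\ref{classical}) holds. Moreover, $\pi'=0$ and $A'$ is the complex structure of the coordinates $z_1,z_2$, so both are differentiable.

The vector $\sharp_\pi\alpha_X=AX-A'X$ has the $w$-components $2i\bar z_1d\bar z_1(X)$ and $2iz_1d\bar z_2(X)$. The symplectic form of the leaves is a constant multiple of $\mathrm{Re}(z_1^{-2}dw_1\wedge dw_2)$. Therefore, for $z_1\neq0$, the form $\sigma'$ is a nonzero constant multiple of
$$\mathrm{Re}\Big(\frac{\bar z_1}{z_1}\,d\bar z_1\wedge d\bar z_2\Big),$$
which has no limit at $z_1=0$. This also shows that the differentiability of $\Psi$ cannot be omitted from the definition of an admissible pair.
\end{example}

\end{document}
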